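\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\epsilon}{\varepsilon}

\title[Quasiconvex extensions and visible points]{Extendability of quasiconvex functions\\ by means of visible points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Bernardi and Vesel\'y determined the finite-dimensional closed convex sets from which
Lipschitz quasiconvex functions extend to quasiconvex functions that are uniformly continuous,
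continuous, or just real-valued. They also showed that Lipschitz extensions need not exist.
We give a short, self-contained proof of these results. One explicit formula yields all the
extensions, and one lemma yields all the counterexamples. We also correct a companion
statement on upper semicontinuous extensions.
\end{abstract}

\maketitle

\section{Introduction}

A function $f$ on a convex set is {\em quasiconvex} (briefly, QC) if its sublevel sets are
convex, that is, if $f(z)\le\max\{f(x),f(y)\}$ whenever $z\in[x,y]$.
McShane's formula \cite{McShane} extends every Lipschitz convex function from a convex subset $C$ of a
normed space $X$ to a Lipschitz convex function on $X$. For QC functions, as C.A.~De Bernardi and
L.~Vesel\'y discovered \cite{DVex,DVuc,DV}, the shape of $C$ decides which extensions exist.

Let us say that {\em ``$\mathcal P$ extends to $\mathcal Q$''} if every QC function $f\colon C\to\R$ with
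property $\mathcal P$ has a QC extension $F\colon X\to\R$ with property $\mathcal Q$.
The next theorem gathers the main results of \cite{DV} (Theorems~9.5--9.7 and~5.3 there).
Its geometric terms are recalled in Section~\ref{S:prel}.

\begin{theorem}[De Bernardi and Vesel\'y]\label{T:main}
Let $C$ be a closed, convex, non-affine subset of a real normed space $X$, with $2\le\dim C<\infty$.
Rotundity and asymptotic directions are understood in the affine hull of $C$.
\begin{enumerate}[(a)]
\item Each of the properties ``uniformly continuous extends to uniformly continuous'' and
``Lipschitz extends to uniformly continuous'' holds if and only if $C$ is bounded and rotund.
\item Each of the properties ``continuous extends to continuous'' and ``Lipschitz extends to continuous''
holds if and only if $C$ is rotund and has no asymptotic directions.
\item Each of the properties ``continuous extends to real-valued'' and ``Lipschitz extends to real-valued''
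holds if and only if $C$ has no asymptotic directions.
\item The property ``Lipschitz extends to Lipschitz'' fails for $C$. It also fails for every convex body
in every normed space of dimension at least two, finite or not.
\end{enumerate}
\end{theorem}

In \cite[Theorems~8.2 and~9.7(ii),(iv)]{DV} it is further asserted that the extensions in (c) can be taken upper
semicontinuous. This is false already for a rectangle (Remark~\ref{R:usc}). We show that
the assertion holds with ``lower'' in place of ``upper'', while upper semicontinuous extendability
is equivalent to the conditions in (b); see Theorem~\ref{T:semi}.

In \cite{DV}, the negative statements rest on four planar constructions, each lifted to $X$
by a projection or a quotient map. For the positive ones, every sublevel set is enlarged to an intersection of
supporting half-spaces. One must then prove that the enlarged sets are suitably nested, cover the space and have
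empty intersection, and rebuild a function from them. The positive part of (a) is taken from
\cite[Theorem~5.5]{DVuc}.

Our aim is a simpler proof. We extend $f$ by
$$
\hat f(x)=\sup\{f(y):\ y\in C\text{ is visible from }x\},
$$
and check directly that this one function serves in (a), (b) and (c). For the converse, Lemma~\ref{L:force}
produces a Lipschitz QC function whose QC extensions are all large at prescribed points. The four
counterexamples differ only in the choice of these points. No result of \cite{DVex,DVuc,DV} is used.

Some ingredients have earlier sources. Visible points are a classical notion; we follow the definition of
F.~Deutsch, H.~Hundal and L.~Zikatanov \cite{DHZ}. Deducing continuity of a supremum from continuity of a
set-valued map is the idea of Berge's maximum theorem \cite{Berge}. Sets without asymptotic directions go back to
D.~Gale and V.~Klee \cite{GK}, and our Lemma~\ref{L:bounded} is close to \cite[Lemma~6.5]{DV}.
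The obstruction behind Lemma~\ref{L:force}, namely level sets meeting the boundary at very small angles, is the one
exploited in \cite{DV}. To our knowledge, the use of $\hat f$ and the construction in Lemma~\ref{L:force} are new.

Section~\ref{S:prel} fixes the terminology. The negative results are proved in Section~\ref{S:neg} and
the positive ones in Section~\ref{S:pos}. They are put together in Section~\ref{S:char}.

\section{Preliminaries}\label{S:prel}

We write $\R_+=[0,+\infty)$, and $B_X$, $S_X$ for the closed unit ball and the unit sphere of $X$. The distance
from a point $x$ to a set $A$ is $d(x,A)$, and $[f\le\alpha]_C$ stands for $\{x\in C: f(x)\le\alpha\}$.
A {\em convex body} is a closed convex set $C\ne X$ with $\inte C\neq\emptyset$; it may be unbounded.

Until the end of Section~\ref{S:pos}, $C$ is a convex body in a real normed space $X$ with
$2\le \dim X\le\infty$, and
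$$
\rho(x):=d(x,X\setminus C),\qquad x\in C.
$$

\begin{definition}\label{D:ad}
The body $C$ is {\em rotund} if no nondegenerate segment lies in $\partial C$ or, equivalently, if
$\rho(\frac{y+y'}2)>0$ for all distinct $y,y'\in C$. A vector $v\ne0$ is an {\em asymptotic direction} of $C$ if,
for some $x_0\in X$, the half-line $x_0+\R_+v$ misses $\inte C$ and $d(x_0+tv,C)\to0$ as $t\to+\infty$.
\end{definition}

We need only the following familiar properties.

\begin{fact}\label{F}
\
\begin{enumerate}[(a)]
\item If $x\in C$ and $c\in\inte C$, then $(x,c]\subset\inte C$. In particular, $\inte C$ is dense in $C$.
\item The function $\rho$ is concave and $1$-Lipschitz on $C$, and vanishes exactly on $\partial C$.
\item If $y_n\in C$, $\|y_n\|\to\infty$ and $y_n/\|y_n\|\to v$, then $C+\R_+v\subset C$. In particular, if $C$ is
unbounded and $\dim X<\infty$, then $C$ contains a half-line.
\item If $F\colon X\to\R$ is uniformly continuous, there is $M>0$ such that $F(x)\le M(1+\|x\|)$ for all $x$.
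\end{enumerate}
\end{fact}

\begin{proof}
Concavity of $\rho$ follows by taking convex combinations of the balls $x+\rho(x)B_X\subset C$. The rest of (b)
is clear, and (b) implies (a). In (c), for $c\in C$ and $t\ge0$, the points $c+\frac{t}{\|y_n\|}(y_n-c)$
eventually lie in $C$ and tend to $c+tv$. For (d), cut $[0,x]$ into short segments.
\end{proof}

\section{Four negative results}\label{S:neg}

Suppose that $q\in C$, $p\in[x,q]\cap C$ and $f(q)<f(p)$. Then every QC extension $F$ of $f$ satisfies $F(x)\ge f(p)$.
Our first lemma creates this situation on countably many segments at once.

\begin{lemma}\label{L:force}
Let $0\in C$. For $n\ge1$, let $x_n\in X$, $q_n\in\inte C$ and $p_n\in[x_n,q_n]\cap\partial C$. Assume that the numbers
$r_n:=\|p_n\|$ are positive and form a strictly monotone sequence. Then there is a $2$-Lipschitz QC function
$f\colon C\to\R$ such that every QC extension $F\colon X\to\R$ of $f$ satisfies
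\begin{equation}\label{E:force}
F(0)\le0\qquad\text{and}\qquad F(x_n)\ge r_n/2\quad\text{for all }n.
\end{equation}
\end{lemma}

\begin{proof}
By strict monotonicity, there are $\eta_n\in(0,r_n/2)$ such that $4\eta_n\le|r_k-r_n|$ whenever $k\ne n$.
Sliding $q_n$ towards $p_n$, we may assume that $\|q_n\|\le r_n+\eta_n$. Put $a_n=r_n-\eta_n$ and
$u_n(x)=\|x\|-a_n$, and choose $\epsilon_n\in(0,1)$ with $\epsilon_nu_n(q_n)\le\rho(q_n)$. On $C$, define
$$
g_n=\max\{\epsilon_nu_n-\rho,\,0\},\qquad f_n=a_n+\min\{2u_n,\,g_n,\,\eta_n\},\qquad f=\sup_n f_n.
$$
(Thus $f_n$ rises radially to a plateau of height $a_n$, which has a thin raised rim along $\partial C$.)

The function $g_n$ is convex, and $0\le g_n\le\max\{2u_n,0\}$. Hence the set $[\min\{2u_n,g_n\}\le\alpha]_C$ equals
$[2u_n\le\alpha]_C$ if $\alpha<0$, and $[g_n\le\alpha]_C$ if $\alpha\ge0$. In both cases it is convex. Since truncation
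preserves quasiconvexity, $f_n$ is QC. It is also $2$-Lipschitz, with $f_n(0)=-a_n<0$. So $f$ is finite,
$2$-Lipschitz and QC, and $f(0)\le0$.

We claim that $f_k(q_n)\le a_n$ for all $k$ and $n$. For $k=n$, this holds because $g_n(q_n)=0$. If $r_k<r_n$, then
$f_k\le a_k+\eta_k=r_k\le a_n$. If $r_k>r_n$, then $r_k-r_n\ge3\eta_n+\eta_k$, and so
$$
f_k(q_n)\le2\|q_n\|-a_k\le2r_n+2\eta_n-r_k+\eta_k\le a_n.
$$
This proves the claim. Since $f_n(p_n)=a_n+\epsilon_n\eta_n$, we get $f(q_n)\le a_n<f(p_n)$.
As $p_n\in[x_n,q_n]$, every QC extension satisfies $F(x_n)\ge f(p_n)>a_n>r_n/2$.
\end{proof}

In three of the four applications, we shall use points $p_n\in\partial C\setminus\{0\}$ such that
\begin{equation}\label{E:flat}
r_n=\|p_n\|\ \text{ is strictly monotone}\qquad\text{and}\qquad d(2p_n,C)=o(r_n).
\end{equation}

\begin{lemma}\label{L:flat}
Let $0\in\partial C$. Then there is a sequence as in \eqref{E:flat} with $r_n\to0$. If $C$ contains a half-line,
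there is also one with $r_n\to\infty$.
\end{lemma}

\begin{proof}
Choose $v\in S_X$ and $R\in(0,\infty]$ such that $rv\in C$ for $0<r<R$. If $C$ contains a half-line, we
take $R=\infty$, as Fact~\ref{F}(c) allows. Fix $c\in\inte C$, and a path $\gamma\colon[0,1]\to S_X$ from $v$ to
$-c/\|c\|$; it exists since $\dim X\ge2$. For $0<r<R$, put
$$
s(r)=\max\{s\in[0,1]:\ r\gamma(s)\in C\},\qquad p(r)=r\gamma(s(r)).
$$
By Fact~\ref{F}(a), no negative multiple of $c$ lies in $C$. Thus $s(r)<1$, and therefore $p(r)\in\partial C$.
Since $C$ is convex and contains $0$, the function $s$ is non-increasing, so it has limits at both ends of $(0,R)$.
Consequently,
$$
d(2p(r),C)\le\|2p(r)-p(2r)\|=2r\,\|\gamma(s(r))-\gamma(s(2r))\|=o(r)
$$
as $r\to0$ and, if $R=\infty$, also as $r\to\infty$. Since $\|p(r)\|=r$, the lemma follows.
\end{proof}

\begin{theorem}\label{T:neg}
\
\begin{enumerate}[(a)]
\item Some Lipschitz QC function on $C$ has no Lipschitz QC extension to $X$.
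\item If $C$ contains a half-line, some Lipschitz QC function on $C$ has no uniformly continuous QC extension to $X$.
\item If $C$ is not rotund, some Lipschitz QC function on $C$ has no upper semicontinuous QC extension to $X$.
\item If $C$ has an asymptotic direction, some Lipschitz QC function on $C$ has no real-valued QC extension to $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $0\in\partial C$. Given points $p_n$ as in \eqref{E:flat}, we can pick $q_n\in\inte C$ so that
$x_n:=2p_n-q_n$ satisfies $\|x_n\|=o(r_n)$. Since $p_n$ is the midpoint of $[x_n,q_n]$, Lemma~\ref{L:force} applies.
In (a)--(c), let $f$ be the function so obtained, and let $F$ be any QC extension of $f$.

(a) By Lemma~\ref{L:flat}, we can take $r_n\to0$. Since $F(x_n)-F(0)\ge r_n/2$ and $\|x_n\|=o(r_n)$, the function
$F$ is not Lipschitz.

(b) By Lemma~\ref{L:flat}, we can take $r_n\to\infty$. Since $F(x_n)\ge r_n/2$ and $1+\|x_n\|=o(r_n)$,
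Fact~\ref{F}(d) shows that $F$ is not uniformly continuous.

(c) Place the origin so that $[0,2p]\subset\partial C$ for some $p\ne0$. The points $p_n=\frac n{n+1}p$ satisfy
\eqref{E:flat}, because $2p_n\in C$. Now $x_n\to0$, while $F(x_n)\ge F(0)+\|p\|/4$. So $F$ is not upper semicontinuous.

(d) Let $v,x_0$ be as in Definition~\ref{D:ad}, fix $c\in\inte C$, and put $x=2x_0-c$. Then $x+\R_+v$ misses $C$:
if $x+tv\in C$ with $t\ge0$, the midpoint $x_0+\frac t2v$ of $x+tv$ and $c$ would lie in $\inte C$.
Choose $q_n\in\inte C$ with $\|q_n-x_0-nv\|\to0$, and $p_n\in[x,q_n]\cap\partial C$. We can write $p_n=x+t_nv_n$, where
$t_n\ge0$ and $v_n:=(q_n-x)/n\to v$. A finite cluster point $t$ of $\{t_n\}$ would give $x+tv\in C$. Hence
$t_n\to\infty$, and so $\|p_n\|\to\infty$. Apply Lemma~\ref{L:force}, with $x_n=x$, to a subsequence along which
$\|p_n\|$ is positive and strictly increasing. No real value $F(x)$ can satisfy \eqref{E:force}.
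\end{proof}

\section{Extension by visible points}\label{S:pos}

\begin{definition}
For $x\in X$, the set of points of $C$ {\em visible} from $x$ is
$$
V(x)=\bigl\{y\in C:\ [x,y]\cap C=\{y\}\bigr\}.
$$
For $E\subset X$ we put $V(E)=\bigcup_{x\in E}V(x)$, and for $f\colon C\to\R$ we put
$$
\hat f(x)=\sup\{f(y):\ y\in V(x)\},\qquad x\in X.
$$
\end{definition}

Given $x\in X$ and $y\in C$, let $\pi(x,y)$ be the point of $[x,y]\cap C$ nearest to $x$. Clearly,
$\pi(x,y)\in V(x)$. Moreover, $V(x)=\{x\}$ for $x\in C$. Thus $\hat f\colon X\to(-\infty,+\infty]$ is an extension of $f$.

\begin{proposition}\label{P:qc}
If $f\colon C\to\R$ is continuous and QC, then $\hat f$ is QC and lower semicontinuous.
\end{proposition}

\begin{proof}
Let $x\in[x_1,x_2]$; we show that $\hat f(x)\le\max\{\hat f(x_1),\hat f(x_2)\}$. If $x\in C$, then $x$ lies between
the points $\pi(x_i,x)\in V(x_i)$ ($i=1,2$), and we use quasiconvexity of $f$. If $x\notin C$, it suffices to check that
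$$
V(x)\subset V(x_1)\cup V(x_2).
$$
Let $y\in C$ be visible from neither $x_1$ nor $x_2$. For small $t>0$, both points $y+t(x_i-y)$ belong to $C$.
By convexity, so does $y+t(x-y)\neq y$. Thus $y\notin V(x)$.

Now let $x_n\to x$ and $y\in V(x)$. Write $y_n:=\pi(x_n,y)=y+t_n(x_n-y)$ with $t_n\in[0,1]$. Along any subsequence on which
$t_n$ converges, $y_n$ converges to a point of $[x,y]\cap C=\{y\}$. Hence $y_n\to y$, and
$\liminf\hat f(x_n)\ge\lim f(y_n)=f(y)$. It remains to take the supremum over $y\in V(x)$.
\end{proof}

Each of the two geometric hypotheses is used in just one lemma.

\begin{lemma}\label{L:bounded}
Let $\dim X<\infty$, and let $C$ have no asymptotic directions. Then $V(E)$ is bounded for every bounded $E\subset X$.
\end{lemma}

\begin{proof}
If not, compactness gives $x_n\to x$ and $y_n\in V(x_n)$ such that $\|y_n\|\to\infty$ and $y_n/\|y_n\|\to v\in S_X$.
By Fact~\ref{F}(c), $C+\R_+v\subset C$. Therefore $t\mapsto d(z+tv,C)$ is non-increasing for each $z\in X$.

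Consider the nonempty open set $G=(\inte C)-\R_+v$. If $x_0\in\overline G\setminus G$, then $x_0+\R_+v$ misses $\inte C$
and $\inf_{t\ge0}d(x_0+tv,C)=0$, which makes $v$ an asymptotic direction. So $G$ is also closed, and hence $G=X$.
In particular, $x+tv\in\inte C$ for some $t\ge0$. The points $x_n+\frac t{\|y_n\|}(y_n-x_n)$ tend to $x+tv$. For large
$n$ they thus lie in $[x_n,y_n]\cap C$ and differ from $y_n$, contrary to $y_n\in V(x_n)$.
\end{proof}

\begin{lemma}\label{L:uc}
Let $\dim X<\infty$, let $C$ be rotund, and let $f\colon C\to\R$ be continuous. Then $\hat f$ is finite and uniformly
continuous on every set $E\subset X$ for which $V(E)$ is bounded.
\end{lemma}

\begin{proof}
For $y,y'\in C$, put $m(y,y')=\min\bigl\{\|y-y'\|,\,\rho(\frac{y+y'}2)\bigr\}$. We first show that
\begin{equation}\label{E:m}
m(y,y')\le\|x-x'\|\qquad\text{whenever } y\in V(x)\text{ and } y'=\pi(x',y).
\end{equation}
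If $y=y'$ or $y=x$, then $\|y-y'\|\le\|x-x'\|$. Otherwise, $\frac{y+y'}2=y+t(x'-y)$ for some $t\in(0,1)$. The point
$y+t(x-y)$ is within $\|x-x'\|$ of this midpoint, and it is not in $C$ since $y\in V(x)$. This proves \eqref{E:m}.

The set $K=\overline{V(E)}\subset C$ is compact, so $\hat f$ is finite on $E$. Let $\epsilon>0$. By rotundity,
the continuous function $m$ is positive on the compact set
$$
\{(y,y')\in K\times K:\ |f(y)-f(y')|\ge\epsilon\},
$$
and hence $m\ge\delta$ there, for some $\delta>0$. Let $x,x'\in E$ and $\|x-x'\|<\delta$. For each $y\in V(x)$,
\eqref{E:m} yields $f(y)<f(\pi(x',y))+\epsilon\le\hat f(x')+\epsilon$. Thus $\hat f(x)\le\hat f(x')+\epsilon$, and the
roles of $x$ and $x'$ can be exchanged.
\end{proof}

\begin{theorem}\label{T:pos}
Let $\dim X<\infty$, let $C$ have no asymptotic directions, and let $f\colon C\to\R$ be continuous and QC.
\begin{enumerate}[(a)]
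\item The function $\hat f$ is a real-valued, lower semicontinuous QC extension of $f$.
\item If $C$ is rotund, then $\hat f$ is continuous.
\item If $C$ is rotund and bounded, then $\hat f$ is uniformly continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $f$ is bounded on bounded subsets of $C$, (a) follows from Proposition~\ref{P:qc} and Lemma~\ref{L:bounded}.
For (b), apply Lemmas~\ref{L:bounded} and~\ref{L:uc} to an arbitrary ball $E$. For (c), apply Lemma~\ref{L:uc} to $E=X$.
\end{proof}

\section{The characterizations}\label{S:char}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume that $0\in C$. Then $C$ is a convex body in the finite-dimensional space $Y=\operatorname{span}C$, and there is a
bounded linear projection $P$ of $X$ onto $Y$. Restriction to $Y$ and composition with $P$ both preserve quasiconvexity,
as well as Lipschitz, uniform and ordinary continuity and both semicontinuities. So we may suppose that $X=Y$.

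In (a)--(c), the geometric condition implies the first extension property by Theorem~\ref{T:pos} (a bounded body has no
asymptotic directions), and the first property trivially implies the second. The second implies the geometric condition by
Theorem~\ref{T:neg}: use its parts (b), (c) and Fact~\ref{F}(c) for (a), its parts (c), (d) for (b), and its part (d) for (c).
Finally, both assertions of (d) follow from Theorem~\ref{T:neg}(a).
\end{proof}

The same two theorems settle the semicontinuous cases.

\begin{theorem}[Semicontinuous QC extensions]\label{T:semi}
Let $X$ and $C$ be as in Theorem~\ref{T:main}, and let $\mathcal P$ be either ``continuous'' or ``Lipschitz''.
\begin{enumerate}[(a)]
\item ``$\mathcal P$ extends to lower semicontinuous'' holds if and only if $C$ has no asymptotic directions.
\item ``$\mathcal P$ extends to upper semicontinuous'' holds if and only if $C$ is rotund and has no asymptotic directions.
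\end{enumerate}
\end{theorem}

\begin{proof}
Reduce to $X=\operatorname{span}C$ as above. The conditions are sufficient by Theorem~\ref{T:pos}(a),(b), and necessary by
Theorem~\ref{T:neg}(c),(d).
\end{proof}

\begin{remark}\label{R:usc}
Since Theorem~\ref{T:semi}(b) disagrees with \cite[Theorems~8.2 and~9.7]{DV}, we add a counterexample to the first of
these that can be checked on its own. Let
$$
C=[-1,1]\times[0,1]\subset\R^2,\qquad f(s,t)=s-\sqrt{s^2+t}.
$$
The set $[f\le\alpha]_C$ is $C$ for $\alpha\ge0$, and $\{(s,t)\in C:\ t\ge\alpha^2-2\alpha s\}$ for $\alpha<0$.
So $f$ is continuous and QC. For $0<t\le1$ we have $f(1,t)<0=f(0,0)$, and hence every QC extension $F$ satisfies
$F(-1,-t)\ge0$. As $F(-1,0)=-2$, it is not upper semicontinuous.

The difficulty lies only in the boundary values. Under the assumptions of Theorem~\ref{T:pos}, the function
$$
x\mapsto\lim_{r\to0^+}\ \sup_{\|h\|\le r}\hat f(x+h)
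$$
is upper semicontinuous, finite by Lemma~\ref{L:bounded}, and QC as a limit of suprema of QC functions. It coincides with
$f$ on $\inte C$. Thus \cite[Theorem~8.2]{DV} becomes true if agreement with $f$ is required only on $\inte C$.
\end{remark}

\end{document}
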